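\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\g}{\mathfrak g}
\newcommand{\uqgh}{U_q(\widehat\g)}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cC}{\mathcal C}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}

\title{\bf Dorey's Rule and the Clebsch--Gordan Series\\
of Simply-Laced Lie Algebras}
\author{Claude}
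\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\g$ be a simply-laced simple Lie algebra. Call three dominant weights a
Dorey triple if they are the highest weights of simple finite-dimensional
$\uqgh$-modules $L,M,N$ with $\Hom(L\otimes M,N)\neq0$. We prove, uniformly in
the type, that every Dorey triple occurs in the Clebsch--Gordan series of $\g$.
Conversely, the whole Clebsch--Gordan series, translated by one fixed triple,
consists of Dorey triples. So the ``holes'' that separate Dorey's rule from the
classical rule lie within a bounded distance of the boundary of the Horn cone,
and the linear inequalities obeyed by quantum affine couplings are exactly those
of Horn's problem. The converse is proved by realizing Kashiwara's tensor product
rule in the heads of tensor products with long Kirillov--Reshetikhin modules.
\end{abstract}

\section{Introduction}

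\subsection{Background}

Two rules tell us when three representations attached to a simply-laced simple
Lie algebra $\g$ can couple. The first is the Clebsch--Gordan series of $\g$. The
second is the fusing rule of affine Toda field theory, which is now understood as
a statement about the quantum affine algebra $\uqgh$. This paper compares the two
for arbitrary highest weights.

We fix some notation. Let $I$ be the set of nodes of the Dynkin diagram,
$\alpha_i$ the simple roots, $\varpi_i$ the fundamental weights and $h$ the
Coxeter number. We write a weight as $\lambda=\sum_i\lambda_i\varpi_i$. If
$\lambda$ is dominant, $V(\lambda)$ is the simple $\g$-module of highest weight
$\lambda$, and $V(\lambda)^*\cong V(\lambda^*)$ defines $\lambda^*$ and the
involution $i\mapsto i^*$ of $I$. Let $V_{i,z}$, $z\in\CC^\times$, be the
fundamental modules of $\uqgh$, and let $\Gamma$ be the cyclic group generated by
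a Coxeter element. Dorey's rule \cite{Do}, written in terms of weights as in
\cite{Br}, takes the following form.

\begin{theorem}[\cite{CP,OS19,Fu}]\label{dorey}
The product $V_{i,x}\otimes V_{j,y}\otimes V_{k,z}$ has the trivial module as a
quotient, for some $x,y,z$, if and only if
$0\in\Gamma\varpi_i+\Gamma\varpi_j+\Gamma\varpi_k$.
\end{theorem}

Chari and Pressley proved this in the classical types. The exceptional types were
treated by Oh and Scrimshaw, and Fujita gave a uniform geometric approach.
Earlier, Young and Zegers \cite{YZ} had shown, without case analysis, that the
rule decides when the monomial $1$ occurs in the $q$-character of the product.

The comparison with $\g$ is older than the rule itself. Braden, Corrigan, Dorey
and Sasaki \cite{BCDS} observed that each fusing is accompanied by an invariant in
$V(\varpi_i)\otimes V(\varpi_j)\otimes V(\varpi_k)$, but that some classical
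invariants give no fusing. In type $D_5$, for example, the Lie bracket couples
three copies of the adjoint representation $V(\varpi_2)$, while three modules
$V_{2,z}$ never couple. Such a triple is known as a \emph{hole}.

\subsection{Motivations and Outline}

These observations suggest that the quantum affine algebra imposes a selection
rule which refines the classical one. Young and Zegers asked what becomes of the
rule beyond the fundamental modules \cite[\S4]{YZ}. To make the question precise,
consider the following two sets of triples of dominant weights:
\begin{align*}
\cS&=\{(\lambda,\mu,\nu):\ \Hom_\g(V(\lambda)\otimes V(\mu),V(\nu))\neq0\},\\
\cD&=\{(\lambda,\mu,\nu):\ \Hom_{\uqgh}(L\otimes M,N)\neq0\text{ for some simple
finite-dimensional}\\
&\hspace{8.2em}\text{modules $L,M,N$ of highest weights $\lambda,\mu,\nu$}\}.
\end{align*}
The simple modules of highest weight $\varpi_i$ are the $V_{i,z}$. So theorem
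\ref{dorey} describes, up to dualizing $N$, the fundamental triples in $\cD$. Is
$\cD$ always contained in $\cS$? And how much smaller is it?

Neither question is formal. Restricted to $U_q(\g)$, the modules $L,M,N$ usually
have many components besides the top one, and an intertwiner could conceivably use
only those. In the other direction, simple quotients are scarce: if $M\otimes M$
is simple then $L\otimes M$ has only one \cite{KKKO}, however many components
$V(\lambda)\otimes V(\mu)$ may have.

Our main result (theorem \ref{main}) answers both questions. There is a triple
$d$, depending only on $\g$, such that
\begin{equation}\label{sandwich}
d+\cS\ \subseteq\ \cD\ \subseteq\ \cS .
\end{equation}
No reality or rigidity is assumed of the modules. Thus the inclusion noticed in
\cite{BCDS} holds for all simple modules, whereas the holes are a boundary effect:
deep enough inside the Horn cone there are none (corollary \ref{horn}). We do not
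determine which triples near the boundary are holes.

Previous extensions of Dorey's rule have dealt with particular classes of modules.
Oh and Scrimshaw \cite{OS25} found higher Dorey rules for Kirillov--Reshetikhin
modules. Cao, Fujita and Murakami \cite{CFM} computed the poles of $R$-matrices
for cluster monomials. In type $A$, Lapid and M\'inguez \cite{LM} conjectured that
generic extensions of modules over the preprojective algebra always give
couplings, and Droschl \cite{Dr} proved this when one factor is rigid. As far as
we know, the set $\cD$ has not been studied before.

Several ideas in the proof have precedents. The right-hand inclusion in
\eqref{sandwich} combines an extremal matrix element, as in the classical
multiplicity formula of \cite{PRV}, with Nakajima's quiver varieties. In type $A$
it is a relative of Klein's theorem on extensions of nilpotent operators
\cite{Kl}. For the left-hand inclusion we identify a head by its lowest monomial,
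in the spirit of \cite{KK}, and then compute with generic projective
presentations. Fei \cite{Fei} used such presentations to model classical tensor
product multiplicities. The new ingredient is a family of simple modules, one for
each element $b$ of a crystal, whose Drinfeld polynomials store $b$ in a bounded
number of roots (proposition \ref{crystalrule}).

Section \ref{sec2} collects the results on $q$-characters, quiver varieties and
cluster algebras that we use. Section \ref{sec3} contains the theorem and its
proof, and section \ref{sec4} lists some questions left open. Throughout,
$q\in\CC^\times$ is not a root of unity, and all $\uqgh$-modules are
finite-dimensional and of type $1$.

\section{Quantum Affine Algebras, Crystals and $q$-characters}\label{sec2}

\subsection{Representations and Characters}

Modules of type $1$ are modules over the quantum loop algebra $U$. It is generated
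by the elements $x^\pm_{i,r}$ ($i\in I$, $r\in\ZZ$) and the coefficients of
commuting series $\phi_i^\pm(u)$. It is graded by the root lattice,
$U=\bigoplus U_\gamma$, with $x^\pm_{i,r}\in U_{\pm\alpha_i}$. We write
$\gamma>0$ if $\gamma$ is a non-empty sum of simple roots. We use the standard
coproduct in the convention for which \cite{Da,FR}
\begin{align}
\Delta(x^+_{i,r})&\in x^+_{i,r}\otimes1+\textstyle\sum_{\gamma>0}
U_{\alpha_i-\gamma}\otimes U_\gamma,\label{cop+}\\
\Delta(x^-_{i,r})&\in 1\otimes x^-_{i,r}+\textstyle\sum_{\gamma>0}
U_{-\gamma}\otimes U_{\gamma-\alpha_i},\label{cop-}\\
\Delta(\phi^\pm_i(u))&\in\phi^\pm_i(u)\otimes\phi^\pm_i(u)+
\textstyle\sum_{\gamma>0}(U_{-\gamma}\otimes U_\gamma)[[u^{\pm1}]].\label{cop0}
\end{align}
The opposite convention exchanges $\lambda$ and $\mu$ in the definition of $\cD$,
which does not affect our results.

A simple module is generated from its highest weight line by the $x^-_{i,r}$, and
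that line is the common kernel of the $x^+_{i,r}$. The same holds with highest and
lowest, and $+$ and $-$, exchanged.

The $q$-character $\chi_q$ records the joint generalized eigenvalues of the
$\phi^\pm_i(u)$ as monomials in variables $Y_{i,z}^{\pm1}$, where $Y_{i,z}$ has
weight $\varpi_i$. It is additive and multiplicative \cite{FR}. Simple modules are
classified by their highest monomials, which are arbitrary products of the
$Y_{i,z}$. If the spectral parameters in the highest monomials of two simple
modules lie in different classes modulo $q^{\ZZ}$, their tensor product is simple,
and so does not depend on the order of the factors \cite{Ch}.

Choose $\xi:I\to\{0,1\}$ taking different values at adjacent nodes $i\sim j$. For
$r\equiv\xi_i\pmod2$ write $Y_{i,r}$ for $Y_{i,q^r}$, and for $r\not\equiv\xi_i$
put
\[
A_{i,r}=Y_{i,r-1}Y_{i,r+1}\prod_{j\sim i}Y_{j,r}^{-1}.
\]
These monomials are algebraically independent, and $A_{i,r}$ has weight
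$\alpha_i$. We need the following facts from \cite{FM}. The simple module with
highest monomial $\prod_kY_{i_k,r_k}$ has lowest monomial
$\prod_kY_{i_k^*,r_k+h}^{-1}$. All of its monomials arise from the highest one by
multiplying by factors $A_{i,r}^{-1}$, and from the lowest one by multiplying by
factors $A_{i,r}$. They involve only variables $Y_{i,r}$ with
$r\le h+\max_kr_k$.

\subsection{Preprojective algebras and crystals}\label{ssec:crystal}

Let $\Pi$ be the preprojective algebra of the Dynkin diagram. It is
finite-dimensional, and its paths of length greater than $h-2$ vanish. A
$\Pi$-module $Q$ has a component $Q_i$ at each node, and we identify its dimension
vector with $\sum_i(\dim Q_i)\alpha_i$. Let $S_i$ be the simple modules, and put
$\varepsilon_i(Q)=\dim\Hom_\Pi(Q,S_i)$.

For a dominant weight $w$, let $P(w)$ be the projective cover of
$\bigoplus S_i^{w_i}$. Then $P(\lambda^*)$ is also the injective hull of
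$\bigoplus S_i^{\lambda_i}$. Let $\mathfrak L(\beta,\lambda)$ be the variety of
submodules of $P(\lambda^*)$ of dimension vector $\beta$. This is Nakajima's
Lagrangian quiver variety \cite{Lu,ST}.

Let $B(\lambda)$ be the crystal of $V(\lambda)$, with highest element $u_\lambda$.
By \cite{Na98,Sa}, the irreducible components of the varieties
$\mathfrak L(\beta,\lambda)$ are indexed by $B(\lambda)$. The component $\cZ_b$
has the following properties.
\begin{enumerate}[(a)]
\item It lies in $\mathfrak L(\lambda-\wt b,\lambda)$, and
$\varepsilon_i(b)=\varepsilon_i(Q)$ for generic $Q\in\cZ_b$. The lowest element of
$B(\lambda)$ corresponds to $Q=P(\lambda^*)$.
\item Suppose $\varepsilon_i(b)>0$. The pairs $Q'\subset Q$, with $Q$ generic in
$\cZ_b$ and $Q/Q'\cong S_i$, form an irreducible variety. The map
$(Q',Q)\mapsto Q'$ from this variety to $\cZ_{\tilde e_ib}$ is dominant.
\end{enumerate}
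Property (b) restates the definition of $\tilde e_i$ by Grassmann bundles: a
generic hyperplane in a generic $k$-dimensional subspace is a generic
$(k-1)$-dimensional subspace.

We also recall Kashiwara's tensor product rule \cite{Ka}. In
$B(\mu)\otimes B(\lambda)$,
\begin{equation}\label{tensorrule}
\tilde e_i(u_\mu\otimes b)=
\begin{cases}u_\mu\otimes\tilde e_ib&\text{if }\varepsilon_i(b)>\mu_i,\\
0&\text{otherwise.}\end{cases}
\end{equation}
Let $\nu(\mu,b)$ be the highest weight of the connected component that contains
$u_\mu\otimes b$. Then $(\lambda,\mu,\nu)\in\cS$ if and only if there is a
$b\in B(\lambda)$ with $\wt b=\nu-\mu$ and $\varepsilon_i(b)\le\mu_i$ for all $i$.
For such a $b$ we have $\nu=\nu(\mu,b)$.

The same varieties give representations of $U$. Write $K$ for the Grothendieck
group of coherent sheaves equivariant under
$\prod_iGL(\lambda_i)\times\CC^\times$. Let
$\mathfrak L_{i,k}(\beta,\lambda)$ be the closed invariant subvariety on which
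$\varepsilon_i\ge k$.

\begin{theorem}[Nakajima \cite{Na01}]\label{nak}
Let $L$ be a simple $U$-module of highest weight $\lambda$. For each $\beta$ there
is a homomorphism $K(\mathfrak L(\beta,\lambda))\to L_{\lambda-\beta}$ whose image
spans. For $k\ge1$ it sends the classes coming from
$\mathfrak L_{i,k}(\beta,\lambda)$ into the span of the subspaces
$x^-_{i,r_1}\cdots x^-_{i,r_k}L_{\lambda-\beta+k\alpha_i}$.
\end{theorem}

The first assertion holds because $L$ is a quotient of a standard module
\cite[Proposition 13.3.1]{Na01}. The second is the descending induction on $k$ in
the proof of \cite[Proposition 12.3.2]{Na01}. In that induction the locus
$\varepsilon_i=k$ is a Grassmann bundle over the locus $\varepsilon_i=0$ in
$\mathfrak L(\beta-k\alpha_i,\lambda)$, and its $K$-group is spanned by
restrictions of classes produced by $k$ operators $x^-_{i,r}$.

\subsection{Truncated $q$-characters}\label{ssec:trunc}

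Fix an even integer $a$ and an odd integer $c>a$. Let $\cC_{[a,c]}$ consist of the
modules whose composition factors have highest monomials in the $Y_{i,r}$ with
$a\le r\le c$. This category is closed under tensor products. The
\emph{truncated} character $\chi_q^-$ is obtained by deleting the monomials which
involve some $Y_{i,r}$ with $r>c$. Equivalently, one deletes those that require a
factor $A_{i,r}^{-1}$ with $r\ge c$. It is again multiplicative \cite{HL10,HL16}.

For $r\not\equiv\xi_i$ and $a-1\le r\le c-1$, put
\[
z_{i,r}=Y_{i,r+1}Y_{i,r+3}\cdots,
\]
where the product stops at the last index not exceeding $c$. This is the highest
monomial of a Kirillov--Reshetikhin module, and it is the entire truncated
character of that module. By multiplicativity, a simple module whose highest
monomial is a product $X$ of variables $z_{i,r}$ has $\chi_q^-=X$.

Adjoin a central variable $\epsilon$ to $\Pi$. Give the arrows degree $-1$ and
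give $\epsilon$ degree $2$. We consider graded $\Pi[\epsilon]$-modules whose
component at node $i$ and degree $r$ vanishes unless $r\not\equiv\xi_i$. Those
concentrated in degrees $a<r<c$ are the modules over a finite-dimensional algebra
$J$. Let $P_{i,r}$ be the projective $J$-module generated at $(i,r)$, and write
$[n]_+=\max(n,0)$.

\begin{theorem}\label{lowest}
Let $N\in\cC_{[a,c]}$ be simple. Then $\chi_q^-(N)$ has a monomial $m_-$ from
which all the others arise by multiplying by factors $A_{i,r}$. Write
$m_-=\prod z_{i,r}^{n_{i,r}}$, and let $(d_{i,r})$ be the dimension vector of the
cokernel of a generic map
\begin{equation}\label{pres}
\bigoplus_{a<r<c,\ i}P_{i,r}^{[n_{i,r}]_+}\longrightarrow
\bigoplus_{a<r<c,\ i}P_{i,r}^{[-n_{i,r}]_+}.
\end{equation}
Then the highest monomial of $N$ is $m_-\prod A_{i,r}^{d_{i,r}}$.
\end{theorem}

\begin{proof}
This is a combination of known results. By \cite{HL16}, the Grothendieck ring of
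$\cC_{[a,c]}$ is a cluster algebra, and $\chi_q^-$ is the expansion in the initial
cluster $(z_{i,r})$. The mutable vertices are those with $a<r<c$, and
$\hat y_{i,r}=A_{i,r}^{-1}$. Up to rescaling the arrows by signs, $J$ is the
Jacobian algebra of the mutable quiver with its rigid potential. The exchange
matrix has full rank and admits a green-to-red sequence \cite{HL16,Qi17}.

Qin proved that the class of $N$ is \emph{compatibly pointed} \cite{Qi17}; see
also \cite{CFM}. This means that it has a leading monomial in every cluster, and
that these monomials are related by tropical mutation. In the initial cluster the
leading monomial is the highest monomial $m_+$ of $N$.

By \cite[Theorem 1.3]{Pl}, the generic cluster character with leading monomial
$m_+$ is also compatibly pointed. It equals
\[
m_+\sum_e\chi(\Gr_eE)\prod A_{i,r}^{-e_{i,r}},
\]
where $E$ is the kernel of the generic map of injective $J$-modules determined by
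$m_+$. A compatibly pointed element has a lowest monomial, and that monomial
depends only on the leading one \cite[\S3.4]{Qi24}. So $m_-$ exists and equals
$m_+\prod A_{i,r}^{-\dim E_{i,r}}$.

Finally, $E$ is a generic point of a strongly reduced component of its module
variety \cite[Theorem 1.2]{Pl}. For a Jacobian algebra the $E$-invariant is
unchanged by duality \cite[\S7]{DWZ}, so this component is also strongly reduced
with respect to projective presentations. By \cite[Theorem 1.2]{Pl} again, $E$ is
the cokernel of a generic map of projectives. The projective and injective
$g$-vectors differ by the exchange matrix applied to $\dim E$, so this map is
\eqref{pres}.
\end{proof}

\section{Couplings and the Clebsch--Gordan series}\label{sec3}

We can now state the main result.

\begin{theorem}\label{main}
Let $\g$ be a simply-laced simple Lie algebra.
\begin{enumerate}[i)]
\item If $L,M,N$ are simple $\uqgh$-modules with highest weights
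$\lambda,\mu,\nu$, and $\Hom_{\uqgh}(L\otimes M,N)\neq0$, then $V(\nu)$ occurs in
$V(\lambda)\otimes V(\mu)$. That is, $\cD\subseteq\cS$.
\item There is a triple $d\in\cD$ such that $d+\cS\subseteq\cD$.
\end{enumerate}
\end{theorem}

For example, in type $D_5$ the triple $(\varpi_2,\varpi_2,\varpi_2)$ lies in $\cS$
but not in $\cD$. So $d$ cannot in general be zero. But once $d$ is added, this
triple and every other hole are filled at the same time.

Let $\cK$ be the real cone spanned by $\cS$. This is the Horn cone, or eigencone,
of $\g$. It is polyhedral, and its facets are known \cite{BK,Re}. Let $\Lambda$ be
the lattice of triples of weights for which $\lambda+\mu-\nu$ lies in the root
lattice.

\begin{corollary}\label{horn}
Every point of $\cK\cap\Lambda$ whose distance from the boundary of $\cK$ exceeds
a constant, depending only on $\g$, lies in $\cD$. The closed convex cone spanned
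by $\cD$ is $\cK$. In particular, a homogeneous linear inequality holds for the
highest weights of all couplings of simple $\uqgh$-modules if and only if it holds
on $\cK$.
\end{corollary}

\begin{proof}
The semigroup $\cS$ is finitely generated \cite{El}. It lies in $\Lambda$ and
contains the triples $(\varpi_i,0,\varpi_i)$, $(0,\varpi_i,\varpi_i)$ and
$(\varpi_i,\varpi_i,2\varpi_i-\alpha_i)$, so it generates $\Lambda$ as a group. A
finitely generated semigroup contains a translate of its saturation. By theorem
\ref{main} there is therefore an $e\in\Lambda$ with
$e+(\cK\cap\Lambda)\subseteq\cD\subseteq\cK$. All three statements follow.
\end{proof}

The rest of this section proves theorem \ref{main}. Part i) is proposition
\ref{selection}, which rests on lemma \ref{form}. For part ii), lemma \ref{chain}
encodes a crystal element as a chain of projective $\Pi$-modules, and lemma
\ref{cyclic} gives a way to recognize simple quotients. Proposition
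\ref{crystalrule} uses these to build couplings along any ray in $\cS$. The proof
ends by adding finitely many rays together.

\begin{lemma}\label{form}
Let $L,M,N$ be as in theorem \ref{main} i). There is a non-zero linear form $f$ on
$L_{\nu-\mu}$ which vanishes on
$x^-_{i,r_1}\cdots x^-_{i,r_k}L_{\nu-\mu+k\alpha_i}$ for all $i$, all $k>\mu_i$
and all $r_1,\dots,r_k$.
\end{lemma}

\begin{proof}
By duality there is a non-zero homomorphism $g:L\to N\otimes M^*$. Here $M^*$ is
the appropriate dual of $M$, a simple module of lowest weight $-\mu$.

Choose a weight $\eta$ of $N$, of maximal height, for which some $y\in g(L)$ has a
non-zero component $y_\eta$ in $N_\eta\otimes M^*$. We claim that $\eta=\nu$. If
not, then $(x^+_{i,r}\otimes1)y_\eta\ne0$ for some $i$ and $r$. The other terms in
\eqref{cop+} do not increase the height of the weight in the first factor. So this
non-zero vector is the component of $x^+_{i,r}y$ in
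$N_{\eta+\alpha_i}\otimes M^*$, contrary to the choice of $\eta$.

Composing $g$ with the projection onto $N_\nu\otimes M^*\cong M^*$ therefore gives
a non-zero linear map $\psi:L\to M^*$, which lowers weights by $\nu$. By
\eqref{cop-}, $\psi$ commutes with every $x^-_{i,r}$, since the other terms
strictly lower the weight in the first factor. The image of $\psi$ is thus stable
under the $x^-_{i,r}$, and so contains the lowest weight line of $M^*$. Let $f$ be
the restriction of $\psi$ to $L_{\nu-\mu}$, which takes values in that line. It is
non-zero.

Finally, $-\mu+k\alpha_i$ is not a weight of $M^*$ when $k>\mu_i$, because its
reflection in $\alpha_i$ is lower than $-\mu$. So $\psi$ vanishes on
$L_{\nu-\mu+k\alpha_i}$, and the lemma follows.
\end{proof}

\begin{proposition}\label{selection}
$\cD\subseteq\cS$.
\end{proposition}

\begin{proof}
Let $L,M,N$ and $f$ be as in lemma \ref{form}, and put $\beta=\lambda+\mu-\nu$.
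Suppose $(\lambda,\mu,\nu)\notin\cS$. Then each $b\in B(\lambda)$ of weight
$\lambda-\beta$ has $\varepsilon_i(b)>\mu_i$ for some $i$. By (a) and upper
semicontinuity, $\varepsilon_i>\mu_i$ on the whole of $\cZ_b$. Hence
\[
\mathfrak L(\beta,\lambda)=\bigcup_{i\in I}\mathfrak L_{i,\mu_i+1}(\beta,\lambda).
\]
The $K$-group of a finite union of closed invariant subvarieties is generated by
the classes coming from those subvarieties. By theorem \ref{nak},
$L_{\lambda-\beta}=L_{\nu-\mu}$ is then spanned by vectors on which $f$ vanishes.
This contradicts $f\neq0$.
\end{proof}

We turn to part ii). The first step takes place entirely among $\Pi$-modules.

\begin{lemma}\label{chain}
For each $b\in B(\lambda)$ there are dominant weights
$w_0=\lambda^*,w_1,\dots,w_n$ with the following property. For every dominant
weight $\mu$, the composite of generic homomorphisms
\begin{equation}\label{chaineq}
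P(\mu)\xrightarrow{\ \theta_{n+1}\ }P(w_n)\xrightarrow{\ \theta_n\ }\cdots
\xrightarrow{\ \theta_1\ }P(w_0)
\end{equation}
has image of dimension vector $\lambda+\mu-\nu(\mu,b)$.
\end{lemma}

\begin{proof}
We first choose the $w_j$ so that
$(\theta_1,\dots,\theta_n)\mapsto\im(\theta_1\cdots\theta_n)$ is a dominant
rational map to $\cZ_b$. For the lowest element of $B(\lambda)$ take $n=0$. Every
other element is reached from the lowest one by operators $\tilde e_i$. So it is
enough to extend a chain $w_0,\dots,w_n$ for $b$ to a chain for
$\tilde e_ib\ne0$. Append
\[
w=(\varepsilon_i(b)-1)\varpi_i+\sum_{j\ne i}\dim P(\lambda^*)_j\;\varpi_j .
\]

Let $Q=\im(\theta_1\cdots\theta_n)$. Since $P(w)$ is projective, composing a
generic map $P(w)\to P(w_n)$ with $P(w_n)\to Q$ gives a generic map $P(w)\to Q$.
Its image $Q'$ contains $Q_j$ for all $j\ne i$, and therefore contains
$(\rad Q)_i$. Modulo $(\rad Q)_i$, the space $Q'_i$ is spanned by
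$\varepsilon_i(b)-1$ generic vectors in a space of dimension $\varepsilon_i(b)$.
So $Q'$ is a generic submodule with $Q/Q'\cong S_i$. By (b) it is generic in
$\cZ_{\tilde e_ib}$, as required.

The composite \eqref{chaineq} is now a generic map $\theta:P(\mu)\to Q$, with $Q$
generic in $\cZ_b$. We compute the dimension vector of its image by induction on
$\dim Q$. If $\varepsilon_i(b)\le\mu_i$ for all $i$, then $\theta$ is surjective
and $\nu(\mu,b)=\mu+\wt b$. The claim then follows from (a).

Otherwise choose $i$ with $\varepsilon_i(b)>\mu_i$. Every map $P(\mu)\to Q$ has
image in some submodule $Q'$ with $Q/Q'\cong S_i$. The triples $(Q,Q',\theta)$,
with $\theta:P(\mu)\to Q'$, form a vector bundle over the irreducible variety in
(b). This bundle dominates both the variety of pairs $(Q,\theta)$ over $\cZ_b$ and
the variety of pairs $(Q',\theta)$ over $\cZ_{\tilde e_ib}$. So the generic image
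has the same dimension vector for $b$ as for $\tilde e_ib$. Since
$\nu(\mu,b)=\nu(\mu,\tilde e_ib)$ by \eqref{tensorrule}, the induction is
complete.
\end{proof}

As an illustration, take $\g=\mathfrak{sl}_3$, $\lambda=\varpi_1$, and let $b$ be
the middle element of $B(\lambda)$. The chain is $P(\varpi_1)\to P(\varpi_2)$,
with image $S_1$. For $\mu=\varpi_1$ the composite still has image $S_1$, and
$\nu=\varpi_2$. For $\mu=\varpi_2$ the composite vanishes, and
$\nu=\varpi_1+\varpi_2$.

\begin{lemma}\label{cyclic}
Let $L$ be simple with lowest monomial $m$, and let $M$ be simple with highest
monomial $X$. Then $mX$ occurs in the $q$-character of every non-zero quotient of
$L\otimes M$.
\end{lemma}

\begin{proof}
Let $v_-$ be a lowest weight vector of $L$ and $v_+$ a highest weight vector of
$M$. By \eqref{cop0}, $v_-\otimes v_+$ is an eigenvector of the $\phi_i^\pm(u)$,
with monomial $mX$. It is enough to show that it generates $L\otimes M$.

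By \eqref{cop+}, $x^+_{i,r}(y\otimes v_+)=x^+_{i,r}y\otimes v_+$ for all $y\in L$.
So the submodule generated by $v_-\otimes v_+$ contains $L\otimes v_+$. Now let
$v\in M$ be a weight vector. By \eqref{cop-}, $x^-_{i,r}(y\otimes v)$ differs from
$y\otimes x^-_{i,r}v$ by terms whose second factor has weight of height at least
that of $v$. By descending induction on this height, the submodule is all of
$L\otimes M$.
\end{proof}

The next proposition is the heart of the argument. It says that the quantum affine
algebra carries out the crystal tensor product rule, up to an error that does not
grow with the weights.

\begin{proposition}\label{crystalrule}
Let $b\in B(\lambda)$, let $\mu$ be dominant, and put $\nu=\nu(\mu,b)$. There are
weights $\lambda',\mu',\nu'$ and, for each integer $\ell\ge h$, a surjection
\[
L_\ell\otimes M_\ell\longrightarrow N_\ell ,
\]
where $L_\ell,M_\ell,N_\ell$ are simple of highest weights $\ell\lambda+\lambda'$,
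$\ell\mu+\mu'$, $\ell\nu+\nu'$. The module $L_\ell$ depends on $b$ but not on
$\mu$.
\end{proposition}

\begin{proof}
\emph{Step 1: the modules.} Take $w_0,\dots,w_n$ from lemma \ref{chain}, and put
$w_{n+1}=\mu$. Define even integers
\[
s_j=-4hj-2h,\qquad t_{j+1}=-4hj\quad(0\le j\le n),\qquad t_0=2\ell .
\]
They interlace as
\begin{equation}\label{order}
s_n<t_{n+1}<s_{n-1}<t_n<\dots<s_0<t_1=0<t_0,
\end{equation}
and consecutive terms differ by at least $2h$. We work in $\cC_{[a,c]}$ with
$a=s_n-2h$ and $c=2\ell+1$. For a dominant weight $w$ and an even integer $s$, put
\[
X(w,s)=\prod_{i\in I}\ \prod_{\substack{s\le r\le c\\ r\equiv\xi_i}}Y_{i,r}^{w_i}
=\prod_{i\in I}z_{i,s+\xi_i-1}^{w_i}.
\]

Let $M_\ell$ be the simple module with highest monomial $X=X(\mu,t_{n+1})$. Let
$L_\ell$ be the simple module with \emph{lowest} monomial
\[
m=\prod_{j=0}^n\frac{X(w_j,t_j)}{X(w_j,s_j)} .
\]
This exists because $s_j<t_j$, so that $m$ is a product of variables
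$Y_{i,r}^{-1}$ with $s_n\le r<2\ell$. Both modules lie in $\cC_{[a,c]}$. Their
highest weights are
\begin{equation}\label{wts}
\wt L_\ell=(\ell+h)\lambda+3h\sum_{j=1}^nw_j^*,\qquad
\wt M_\ell=(\ell+1+2hn)\mu ,
\end{equation}
which have the required form. Let $N_\ell$ be any simple quotient of
$L_\ell\otimes M_\ell$.

\emph{Step 2: the lowest monomial of $N_\ell$.} Truncation removes nothing from
$\chi_q(L_\ell)$, and $\chi_q^-(M_\ell)=X$. So every monomial of
$\chi_q^-(N_\ell)$ is $mX$ times a product of factors $A_{i,r}$. By lemma
\ref{cyclic}, $mX$ itself occurs. Thus the monomial $m_-$ of theorem \ref{lowest}
is $m$ for $L_\ell$, and is $mX$ for $N_\ell$.

Let $E$ and $E'$ be the generic cokernels \eqref{pres} for $L_\ell$ and $N_\ell$
respectively. Applying theorem \ref{lowest} to both modules gives
\begin{equation}\label{wtN}
\wt N_\ell=\wt L_\ell+\wt M_\ell-\sum_{i,r}v_{i,r}\,\alpha_i,\qquad
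v_{i,r}=\dim E_{i,r}-\dim E'_{i,r}.
\end{equation}
It remains to determine how the sum depends on $\ell$.

\emph{Step 3: removing the grading.} Let $P(w,s)$ be the graded projective
$\Pi[\epsilon]$-module with $w_i$ generators at node $i$, in degree $s+\xi_i-1$.
Setting $\epsilon=1$ embeds its component at $(i,r)$ in $P(w)_i$. The image
depends only on $i$ and $r-s$. It is all of $P(w)_i$ if $r\ge s$, and it is zero
if $r\le s-h$. Consequently, for degree-preserving maps,
\begin{equation}\label{homs}
\Hom\bigl(P(w',t),P(w,s)\bigr)=
\begin{cases}\Hom_\Pi(P(w'),P(w))&\text{if }t\ge s+2,\\
0&\text{if }t\le s-h.\end{cases}
\end{equation}

The presentation \eqref{pres} of $E'$ lifts to a generic map
\begin{equation}\label{lift}
\bigoplus_{j=0}^{n+1}P(w_j,t_j)\longrightarrow F=\bigoplus_{k=0}^nP(w_k,s_k).
\end{equation}
Since $F$ vanishes in degrees $\le a$, we obtain $E'$ from the cokernel of
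\eqref{lift} by also factoring out the submodule of $F$ generated in degrees
$\ge c$. We obtain $E$ in the same way after omitting the summand $j=n+1$.

By \eqref{order} and \eqref{homs}, the map \eqref{lift} is the same thing as a
matrix of $\Pi$-module maps
\[
\Phi_{kj}:P(w_j)\to P(w_k),
\]
in which $\Phi_{kj}=0$ for $k<j-1$ and the other entries are arbitrary. This space
of matrices does not depend on $\ell$.

Put $G=\bigoplus_{k=0}^nP(w_k)$. The submodule of $F$ generated in degrees $\ge c$
has component $(\rad^{\,c-r}G)_i$ at $(i,r)$, for $r<c$. This component, and the
contribution of the column $j=0$, both vanish when $r\le2\ell-h$. For $r\ge0$, the
module $F$ and the summands with $j\ge1$ have reached their full size. There are
thus three ranges of $r$.
\begin{enumerate}[1)]
\item For $r<0$, the dimensions of $E_{i,r}$ and $E'_{i,r}$ do not depend on
$\ell$.
\item For $r>2\ell-h$, they depend only on $i$ and $r-2\ell$.
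\item For $0\le r\le2\ell-h$, the spaces $E_{i,r}$ and $E'_{i,r}$ are the
components at $i$ of the $\Pi$-modules
\[
C=\coker\Bigl(\bigoplus_{j=1}^{n}P(w_j)\xrightarrow{\Phi}G\Bigr),\qquad
C'=\coker\Bigl(\bigoplus_{j=1}^{n+1}P(w_j)\xrightarrow{\Phi}G\Bigr).
\]
\end{enumerate}

\emph{Step 4: the middle range.} For $0\le p\le n$, let $C_p$ be the cokernel of
the part of $\Phi$ with rows $p\le k\le n$ and columns $p<j\le n$. So
$C_n=P(w_n)$ and $C_0=C$. We show by descending induction on $p$ that, for generic
$\Phi$, the natural map $P(w_p)\to C_p$ is an isomorphism.

Assume this for some $p\ge1$. Adding the row $p-1$ and the column $p$ gives
\[
C_{p-1}=\coker\Bigl(P(w_p)\xrightarrow{(\sigma_p,\ \Phi_{p-1,p})}
C_p\oplus P(w_{p-1})\Bigr).
\]
Under the identification $C_p=P(w_p)$, the endomorphism $\sigma_p$ is $\Phi_{pp}$
plus terms that involve only rows $k\ge p$ and do not involve $\Phi_{pp}$. It is
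therefore invertible for generic $\Phi$. Hence $P(w_{p-1})\to C_{p-1}$ is an
isomorphism, and the natural map $C_p\to C_{p-1}$ becomes
\[
\theta_p=-\Phi_{p-1,p}\,\sigma_p^{-1}:P(w_p)\to P(w_{p-1}).
\]

Put also $\theta_{n+1}=\Phi_{n,n+1}$, the only non-zero entry in the last column.
The entry $\Phi_{p-1,p}$ is a free parameter which does not occur in $\sigma_p$,
nor in any $\theta_{p'}$ with $p'>p$. So the map
$\Phi\mapsto(\theta_1,\dots,\theta_{n+1})$ is dominant. We conclude that
\[
C\cong P(w_0),\qquad C'\cong P(w_0)/\im(\theta_1\cdots\theta_{n+1}),
\]
with the $\theta_p$ generic. By lemma \ref{chain}, $v_{i,r}=\beta_i$ throughout
range 3), where $\sum_i\beta_i\alpha_i=\lambda+\mu-\nu$.

Increasing $\ell$ by one leaves the total contribution of ranges 1) and 2) to
\eqref{wtN} unchanged. It adds one degree $r$ to range 3) for each node $i$. By
\eqref{wts} and \eqref{wtN}, the highest weight of $N_\ell$ therefore increases by
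$\lambda+\mu-(\lambda+\mu-\nu)=\nu$.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
Part i) is proposition \ref{selection}. For part ii), we first show that $\cD$ is
closed under addition. Take two couplings $L\otimes M\to N$ and
$L'\otimes M'\to N'$. Rescale the spectral parameters of $L',M',N'$ by a common
factor, chosen so that none of them is congruent modulo $q^{\ZZ}$ to a spectral
parameter of $L$, $M$ or $N$. Then $L\otimes L'$, $M\otimes M'$ and $N\otimes N'$
are simple, and $L'\otimes M\cong M\otimes L'$. This gives a non-zero map
\[
(L\otimes L')\otimes(M\otimes M')\cong(L\otimes M)\otimes(L'\otimes M')
\longrightarrow N\otimes N',
\]
whose highest weights are the sums of those of the two couplings.

Now let $g_1,\dots,g_k$ generate the semigroup $\cS$ \cite{El}. By the tensor
product rule, each $g_p$ has the form $(\lambda,\mu,\nu(\mu,b))$ for some
$b\in B(\lambda)$. Proposition \ref{crystalrule}, with $\ell$ shifted by $h$,
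gives a triple $d_p$ such that $d_p+\ell g_p\in\cD$ for every $\ell\ge0$. Put
$d=d_1+\dots+d_k$. Then, for all $\ell_1,\dots,\ell_k\ge0$,
\[
d+\sum_p\ell_pg_p=\sum_p(d_p+\ell_pg_p)\in\cD .\qedhere
\]
\end{proof}

\section{Outlook}\label{sec4}

Proposition \ref{crystalrule} shows how a rule that allows a single fusion product
can contain a rule that allows many. The module $M_\ell$ is a simple tensor
product of Kirillov--Reshetikhin modules with simple tensor square, so by
\cite{KKKO} the product $L_\ell\otimes M_\ell$ has just one simple quotient. The
different components of $V(\lambda)\otimes V(\mu)$ are reached by changing a
bounded number of roots of the Drinfeld polynomials of $L_\ell$. A fundamental
module has a single root, and so has no room to store this information.

Those extra roots are also the source of the translation $d$, and they are the
reason that our method does not settle the boundary of $\cK$. We have not tried to
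make $d$ small. We do not know whether every triple in $\cS$ has a positive
multiple in $\cD$, nor whether $\cD=\cS$ in type $A$.

The hypothesis that $\g$ be simply laced enters through theorem \ref{nak} and the
use of $\Pi$. Lemmas \ref{form} and \ref{cyclic} use only the triangularity of the
coproduct, and the Jacobian algebras of \cite{HL16} exist in every type. This
suggests that the left-hand inclusion in \eqref{sandwich} extends to all untwisted
types. The right-hand inclusion would need a substitute for theorem \ref{nak}.

\begin{thebibliography}{KKKO}\small

\bibitem[BCDS]{BCDS} H.~W. Braden, E.~Corrigan, P.~E. Dorey and R.~Sasaki,
\emph{Affine Toda field theory and exact S-matrices}, Nucl. Phys. B 338 (1990).

\bibitem[BK]{BK} P.~Belkale and S.~Kumar, \emph{Eigenvalue problem and a new
product in cohomology of flag varieties}, Invent. Math. 166 (2006).

\bibitem[Br]{Br} H.~W. Braden, \emph{A note on affine Toda couplings}, J. Phys. A
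25 (1992).

\bibitem[CFM]{CFM} P.~Cao, R.~Fujita and K.~Murakami, \emph{Partial
$F$-invariants and cluster categorifications}, arXiv:2609.08781.

\bibitem[Ch]{Ch} V.~Chari, \emph{Braid group actions and tensor products}, Int.
Math. Res. Not. (2002).

\bibitem[CP]{CP} V.~Chari and A.~Pressley, \emph{Yangians, integrable quantum
systems and Dorey's rule}, Comm. Math. Phys. 181 (1996).

\bibitem[Da]{Da} I.~Damiani, \emph{La $R$-matrice pour les alg\`ebres quantiques
de type affine non tordu}, Ann. Sci. \'Ec. Norm. Sup\'er. 31 (1998).

\bibitem[Do]{Do} P.~Dorey, \emph{Root systems and purely elastic S-matrices},
Nucl. Phys. B 358 (1991).

\bibitem[Dr]{Dr} J.~Droschl, \emph{Socle formulas and pole orders in type A via
vanishing cycles}, arXiv:2612.02107.

\bibitem[DWZ]{DWZ} H.~Derksen, J.~Weyman and A.~Zelevinsky, \emph{Quivers with
potentials and their representations II}, J. Amer. Math. Soc. 23 (2010).

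\bibitem[El]{El} A.~G. \'Elashvili, \emph{Invariant algebras}, in: Lie groups,
their discrete subgroups, and invariant theory, Adv. Soviet Math. 8 (1992).

\bibitem[Fe]{Fei} J.~Fei, \emph{Tensor product multiplicities via upper cluster
algebras}, arXiv:1603.02521.

\bibitem[FM]{FM} E.~Frenkel and E.~Mukhin, \emph{Combinatorics of $q$-characters
of finite-dimensional representations of quantum affine algebras}, Comm. Math.
Phys. 216 (2001).

\bibitem[FR]{FR} E.~Frenkel and N.~Reshetikhin, \emph{The $q$-characters of
representations of quantum affine algebras and deformations of $W$-algebras},
Contemp. Math. 248 (1999).

\bibitem[Fu]{Fu} R.~Fujita, \emph{Graded quiver varieties and singularities of
normalized R-matrices for fundamental modules}, Selecta Math. 28 (2022).

\bibitem[HL10]{HL10} D.~Hernandez and B.~Leclerc, \emph{Cluster algebras and
quantum affine algebras}, Duke Math. J. 154 (2010).

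\bibitem[HL16]{HL16} D.~Hernandez and B.~Leclerc, \emph{A cluster algebra approach
to $q$-characters of Kirillov--Reshetikhin modules}, J. Eur. Math. Soc. 18 (2016).

\bibitem[Ka]{Ka} M.~Kashiwara, \emph{On crystal bases of the $q$-analogue of
universal enveloping algebras}, Duke Math. J. 63 (1991).

\bibitem[KK]{KK} M.~Kashiwara and M.~Kim, \emph{Laurent phenomenon and simple
modules of quiver Hecke algebras}, Compos. Math. 155 (2019).

\bibitem[KKKO]{KKKO} S.-J. Kang, M.~Kashiwara, M.~Kim and S.-j. Oh,
\emph{Simplicity of heads and socles of tensor products}, Compos. Math. 151
(2015).

\bibitem[Kl]{Kl} T.~Klein, \emph{The multiplication of Schur-functions and
extensions of $p$-modules}, J. London Math. Soc. 43 (1968).

\bibitem[LM]{LM} E.~Lapid and A.~M\'inguez, \emph{A binary operation on
irreducible components of Lusztig's nilpotent varieties II}, Pure Appl. Math. Q.
21 (2025).

\bibitem[Lu]{Lu} G.~Lusztig, \emph{On quiver varieties}, Adv. Math. 136 (1998).

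\bibitem[Na98]{Na98} H.~Nakajima, \emph{Quiver varieties and Kac--Moody algebras},
Duke Math. J. 91 (1998).

\bibitem[Na01]{Na01} H.~Nakajima, \emph{Quiver varieties and finite dimensional
representations of quantum affine algebras}, J. Amer. Math. Soc. 14 (2001).

\bibitem[OS19]{OS19} S.-j. Oh and T.~Scrimshaw, \emph{Categorical relations
between Langlands dual quantum affine algebras: exceptional cases}, Comm. Math.
Phys. 368 (2019).

\bibitem[OS25]{OS25} S.-j. Oh and T.~Scrimshaw, \emph{Denominators of R-matrices,
higher Dorey's rules and a generalization of T-systems for quantum affine
algebras}, arXiv:2510.10874.

\bibitem[Pl]{Pl} P.-G. Plamondon, \emph{Generic bases for cluster algebras from
the cluster category}, Int. Math. Res. Not. (2013).

\bibitem[PRV]{PRV} K.~R. Parthasarathy, R.~Ranga Rao and V.~S. Varadarajan,
\emph{Representations of complex semi-simple Lie groups and Lie algebras}, Ann. of
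Math. 85 (1967).

\bibitem[Qi17]{Qi17} F.~Qin, \emph{Triangular bases in quantum cluster algebras
and monoidal categorification conjectures}, Duke Math. J. 166 (2017).

\bibitem[Qi24]{Qi24} F.~Qin, \emph{Bases for upper cluster algebras and tropical
points}, J. Eur. Math. Soc. 26 (2024).

\bibitem[Re]{Re} N.~Ressayre, \emph{Geometric invariant theory and the generalized
eigenvalue problem}, Invent. Math. 180 (2010).

\bibitem[Sa]{Sa} Y.~Saito, \emph{Crystal bases and quiver varieties}, Math. Ann.
324 (2002).

\bibitem[ST]{ST} A.~Savage and P.~Tingley, \emph{Quiver grassmannians, quiver
varieties and the preprojective algebra}, Pacific J. Math. 251 (2011).

\bibitem[YZ]{YZ} C.~A.~S. Young and R.~Zegers, \emph{Dorey's rule and the
$q$-characters of simply-laced quantum affine algebras}, Comm. Math. Phys. 302
(2011).

\end{thebibliography}
\end{document}
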